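# Linear Incentives under Misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study moral hazard when both parties dislike exposure to uncertain output and the agent may have unforeseen actions whose models are close to known ones. If the ambiguity of those actions is unknown, a linear contract is exactly optimal for all variational preferences with proportional indices, at any finite horizon, and neither screening nor randomization improves on it. If all actions are evaluated with one divergence, as in the exponential-utility model of Holmström and Milgrom, and there are $n$ short periods, a neighborhood of radius of order $1/n$ suffices. When the optimal slope is unique, every asymptotically optimal contract converges to the first-best sharing rule plus a multiple of the efficient estimator of expected output. If no direction of misspecification can be excluded, this contract is linear in total output. We find the sharp threshold for the radius and show that exponential utility can be replaced by a bound on absolute risk aversion.

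## 1. Introduction

Suppose a principal hires an agent whose effort she cannot see, and both treat their model of the technology as an approximation. Why would they settle on a constant share of total output? Mudekereza (2026) shows that they do so when the action is observable. Once the action is hidden, his optimal contract acquires a likelihood-ratio term and linearity is lost.

The two leading explanations of linear incentives do not fill this gap. Holmström and Milgrom (1987) allow risk aversion, but their discrete-time contract is linear in the number of times each outcome occurs, and it need not become linear in total output as periods shrink (Hellwig and Schmidt, 2002). Carroll (2015) obtains linearity in output, but with risk-neutral parties and a principal who entertains distributions far from those she knows. Holmström and Milgrom suggested that robustness is the real reason for linear rules based on aggregates. We prove a version of this suggestion in their discrete-time model, with an amount of misspecification per period that vanishes.

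We add one ingredient to Mudekereza's framework. The principal's doubts extend to the list of actions: the agent may have unforeseen actions whose reference models lie within a given radius of a known action's model.

Our first result leaves the ambiguity of unforeseen actions unrestricted. A linear contract is then exactly optimal once the radius covers the distortions that the agent himself would fear if he owned the firm (Theorem 1). Menus and lotteries cannot improve on it, and with many periods it depends only on total output (Corollary 3). Its slope is never below the first-best share, and under multiplier preferences it equals that share when effort is cheap (Corollary 2). The proof gives each known action a *twin* that saves effort cost and delivers the model the agent already feared. The agent weakly prefers the twin under every contract, so no contract can keep him from taking it.

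Our main result fixes preferences and lets only the technology be uncertain. All actions are evaluated with the same divergence, which covers expected utility (EU) with constant absolute risk aversion (CARA). With $n$ short periods, contracts of the form
$$\text{constant}+\text{first-best share}\times\text{total output}+\text{incentive weight}\times\text{efficient estimator of expected output}$$
are asymptotically optimal among all history-dependent contracts. If the optimal weight is unique, every asymptotically optimal sequence converges to this form (Theorem 2). The reason is statistical. Among deviations that lower expected output by a given amount, the principal must deter the one that is hardest to detect. Its log-likelihood ratio is, to first order, affine in the efficient estimator. If she cannot exclude any direction of misspecification, that estimator is total output. The contract is then linear and ignores every other signal, however informative it is about the known actions.

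Let $\lambda_A$ be the agent's misspecification concern and $\sigma^2$ the variance of total output. The radius needed for linearity is $\lambda_A^2\sigma^2/(2n)$, and the constant is sharp (Proposition 1). Moreover, exponential utility need not be assumed. It is the worst case for a principal who knows only a bound on the agent's absolute risk aversion (Proposition 2).

### 1.1 Related work

The first-best sharing rule is due to Wilson (1968) under EU, to Barrieu and El Karoui (2005) for dilated convex risk measures, and to Mudekereza (2026) in the agency setting used here. Miao and Rivera (2016) and Dumav (2021) study dynamic contracts under ambiguity with a known action set.

From Carroll (2015) we take the worst case over larger action sets, the use of a lower bound on costs, and the argument that a linear contract converts the agent's guarantee into the principal's. Walton and Carroll (2022) derive linearity from a richness condition on possible responses, and Liu (2022) adds exploration over time. Dumav and Khan (2018), the closest antecedent of Theorem 1, obtain linear contracts when both parties are maxmin and the agent is better informed. Carroll and Bolte (2023) dispense with limited liability under double moral hazard. Antić (2014) and Carroll and Meng (2016) restrict the uncertainty and generally obtain nonlinear contracts. Our upper bounds use only nearby actions, and the friction is the agent's aversion to exposure. Theorem 1 also contrasts with Carroll's model, where randomization helps (Kambhampati et al., 2025).

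Other papers obtain linearity when the agent can reshape the output distribution (Diamond, 1998; Barron et al., 2020), or when the principal has partial knowledge of it, such as its mean (Dütting et al., 2019; Yu and Kong, 2020; Li and Wang, 2024; Zuo, 2026). These linearity results concern a risk-neutral agent. With risk aversion, Holmström and Milgrom aggregate across accounts by restricting the technology or the available information. Hellwig and Schmidt (2002), whose scaling we use, show that linear contracts are approximately optimal if the principal sees only the total and the agent can destroy output. Our principal sees everything and chooses to ignore it. Quadratic approximations of divergences also drive Hébert's (2018) analysis of security design. The hardest-to-detect deviation is Stein's (1956) least favorable submodel.

*Outline.* Section 2 describes the environment. Section 3 proves exact linearity, and Section 4 treats frequent actions. Section 5 studies the threshold and unknown risk preferences. Section 6 concludes. Proofs are in Appendix A.

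## 2. Setup

There is a finite set $\Omega$ of contractible outcomes, and output is a function $y:\Omega\to\mathbb R$. An outcome may therefore record signals other than output. A contract is any $w:\Omega\to\mathbb R$. The agent's outside option is $U_0$.

An action $b$ consists of a cost $c_b\ge0$ and an ambiguity index $\Gamma^b:\Delta(\Omega)\to[0,\infty]$ that is convex, lower semicontinuous, and has minimum zero. The zeros of $\Gamma^b$ are its *reference models*. Preferences are variational (Maccheroni et al., 2006a). For $\lambda>0$, let
$$\mathcal V^b_\lambda(x):=\min_{p\in\Delta(\Omega)}\Big\{\mathbb E_p[x]+\frac1\lambda\Gamma^b(p)\Big\},$$
and let $\Pi^b_\lambda(x)$ be the set of minimizers, called *effective models*. Given concerns $\lambda_A,\lambda_P>0$, the agent receives $\mathcal V^b_{\lambda_A}(w)-c_b$ and the principal receives $\mathcal V^b_{\lambda_P}(y-w)$. Multiplier preferences (Hansen and Sargent, 2001) have $\Gamma^b=D_{\rm KL}(\cdot\|q^b)$. In that case $\mathcal V^b_\lambda$ is the CARA certainty equivalent under $q^b$. Write
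$$\Lambda:=\lambda_A+\lambda_P,\qquad \lambda_{AP}:=\frac{\lambda_A\lambda_P}{\Lambda},\qquad s^{FB}:=\frac{\lambda_P}{\Lambda}.$$
The number $s^{FB}$ is the agent's first-best share.

The principal knows a finite set $\mathcal A$ of available actions. An action $b$ is *plausible* at radius $\varepsilon$ if there is $a\in\mathcal A$ such that $\Gamma^a(q)\le\varepsilon$ for every reference model $q$ of $b$. A *technology* is a finite set of plausible actions containing $\mathcal A$. The agent knows the technology and chooses a best response from it.

A contract is *acceptable* if $\max_{a\in\mathcal A}\{\mathcal V^a_{\lambda_A}(w)-c_a\}\ge U_0$, so that the agent participates under every technology. Its *guarantee* is the infimum of the principal's payoff over technologies and best responses. An optimal contract maximizes the guarantee among acceptable contracts.

## 3. Exact Linearity

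Let
$$\bar\varepsilon:=\max\{\Gamma^a(p):a\in\mathcal A,\ p\in\Pi^a_{\lambda_A}(y)\}$$
be the largest distortion that the agent would use to evaluate the whole output claim. Define
$$S:=\max_{a\in\mathcal A,\ s\in[s^{FB},1]}\Big\{\mathcal V^a_{s\lambda_A}(y)-\frac{c_a}{s}\Big\}.\tag{1}$$

**Theorem 1.** *Suppose $\varepsilon\ge\bar\varepsilon$, and let $(a^*,s^*)$ solve (1).*

*(i) The linear contract $w^*=\alpha+s^*y$, with $\alpha=U_0-s^*S$, is optimal. Its guarantee is $S-U_0$.*

*(ii) For every $\eta>0$, there is one technology, with at most $2|\mathcal A|$ actions, under which the parties' payoffs sum to at most $S+\eta$ for every contract and every best response.*

The technology in part (ii) does not depend on the contract, so the principal would gain at most $\eta$ even if she were told that it is the true one. Consider any procedure of menus, messages and lotteries that ends with the agent facing a contract, where lotteries are evaluated by averaging payoffs. If the agent participates, the procedure cannot guarantee more than $S-U_0$. Part (ii) also shows that the value does not depend on how the agent breaks ties.

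### 3.1 Uniqueness and the optimal slope

**Corollary 1.** *Suppose $\varepsilon\ge\bar\varepsilon$. Suppose also that, for all $a\in\mathcal A$ and $s\in[s^{FB},1]$, each model in $\Pi^a_{\lambda_A}(sy)$ has full support and $\Gamma^a$ is differentiable there. Then every optimal contract is one of the linear contracts in Theorem 1.*

Multiplier preferences with full-support reference models satisfy this condition. They also give a simple rule for the slope.

**Corollary 2.** *Suppose $y$ is nonconstant and $\Gamma^{a^*}=D_{\rm KL}(\cdot\|q)$, where $q$ has full support. Let $p_s\propto qe^{-s\lambda_Ay}$ and $I(s):=D_{\rm KL}(p_s\|q)$. Then $s^*=s^{FB}$ if $\lambda_Ac_{a^*}\le I(s^{FB})$, and $s^*=1$ if $\lambda_Ac_{a^*}\ge I(1)$. Otherwise, $s^*$ is the unique solution of $I(s)=\lambda_Ac_{a^*}$, and*
$$S=\min\{\mathbb E_p[y]:D_{\rm KL}(p\|q)\le\lambda_Ac_{a^*}\}.$$

In the interior case, the principal raises the slope until the penalty on the agent's effective model equals his effort cost. The value of the relationship is then a Hansen–Sargent constraint criterion, with a radius set by the cost of effort.

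### 3.2 Aggregation over time

Let the problem be repeated $n$ times, with a final payment $w:\Omega^n\to\mathbb R$. The technology may vary with the outcome history in a way that the agent knows. Preferences are recursive (Maccheroni et al., 2006b). Continuation values start from $W_n=w$ and $P_n=\sum_ty(\omega_t)-w$ and satisfy
$$W_{t-1}=\mathcal V^{b_t}_{\lambda_A}(W_t)-c_{b_t},\qquad P_{t-1}=\mathcal V^{b_t}_{\lambda_P}(P_t).$$
Here $W_t$ and $P_t$ are viewed as functions of $\omega_t$, and $b_t$ maximizes the first expression among available actions. A contract is acceptable if $W_0\ge U_0$ under every such technology.

**Corollary 3.** *If $\varepsilon\ge\bar\varepsilon$, the contract $U_0-ns^*S+s^*\sum_ty(\omega_t)$ is optimal and guarantees $nS-U_0$. It remains optimal if the technology is known to be constant over time.*

## 4. Frequent Actions

The twins behind Theorem 1 can be less ambiguous than the known actions. We now remove this possibility, so that an unforeseen action differs from a known one only in its distribution and its cost.

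### 4.1 Environment

Fix a full-support distribution $\bar q$. Let $\mathcal H:=\{z\in\mathbb R^\Omega:\mathbb E_{\bar q}[z]=0\}$, with inner product $\langle z,z'\rangle:=\mathbb E_{\bar q}[zz']$. Normalize $y\in\mathcal H$ and let $\sigma:=\|y\|$. There are $n$ periods, and total output is
$$Y_n:=h\sum_{t=1}^ny(\omega_t),\qquad h:=n^{-1/2}.$$

An action is now a pair $b=(m,c)$ with *score* $m\in\mathcal H$. Its reference model is $q^b=(1+hm)\bar q$ and its cost per period is $h^2c$. If used throughout, it yields expected total output $\langle y,m\rangle$ at total cost $c$. Its ambiguity index is $D(\cdot\|q^b)$, where
$$D(p\|q):=\sum_\omega q(\omega)\,\phi\big(p(\omega)/q(\omega)\big).$$
The function $\phi:[0,\infty)\to[0,\infty)$ is continuous and convex, with $\phi(1+v)=v^2/2+o(v^2)$. Relative entropy gives the multinomial CARA model of Holmström and Milgrom.

The known actions $(m_a,c_a)$, $a\in\mathcal A$, do not depend on $n$. Let $\mu_a:=\langle y,m_a\rangle$. The principal may know two more things. First, all scores lie in a linear subspace $T\subseteq\mathcal H$. Second, expected output $\mu$ costs at least $\underline c(\mu)$, where $\underline c:\mathbb R\to[0,\infty)$ is convex and has no affine piece with positive slope. The known actions satisfy both restrictions. The case $T=\mathcal H$ and $\underline c=0$ represents no further knowledge.

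An action $b=(m,c)$ is *plausible* if
$$m\in T,\qquad c\ge\underline c(\langle y,m\rangle),\qquad D(q^b\|q^a)\le\varepsilon_n\ \text{ for some }a\in\mathcal A.$$
Throughout, $\varepsilon_n\to0$ and $n$ is large.

The technology may change with the history, and the agent learns each period's technology at the start of that period. Both parties evaluate future technologies by their worst case. For the agent, this is the known set $\mathcal A$. Define
$$\Phi(x):=\max_{a\in\mathcal A}\{\mathcal V^a_{\lambda_A}(x)-h^2c_a\},\qquad B(x):=\{b\text{ plausible}:\mathcal V^b_{\lambda_A}(x)-h^2c_b\ge\Phi(x)\}.$$
Thus $B(x)$ contains the actions that the agent may take when his continuation payoff is $x$. For a contract $w:\Omega^n\to\mathbb R$, set $W_n=w$, $P_n=Y_n-w$, and
$$W_{t-1}=\Phi(W_t),\qquad P_{t-1}=\inf_{b\in B(W_t)}\mathcal V^b_{\lambda_P}(P_t).\tag{2}$$
The contract is acceptable if $W_0\ge U_0$. Its guarantee is $G_n(w):=P_0$.

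### 4.2 The optimal contract

Let $\psi$ be the orthogonal projection of $y$ on $T$, and assume $\tau:=\|\psi\|>0$. Define
$$\Psi_n:=h\sum_{t=1}^n\psi(\omega_t).$$
Among statistics $h\sum_tz(\omega_t)$ whose mean equals expected total output for every score in $T$, this one has the smallest variance under $\bar q$. In statistical terms, $\psi$ is the efficient influence function and $\tau^2$ is the efficiency bound (van der Vaart, 1998, Chapter 25).

For $s>0$, let
$$d_a(s):=\max\{d\ge0:c_a-\underline c(\mu_a-d)\ge sd\}.$$
This is the largest shortfall in expected output that cost savings can make attractive to an agent with share $s$. Define
$$\rho(s):=\frac{\lambda_{AP}\sigma^2}{2}+\frac{\Lambda\tau^2}{2}(s-s^{FB})^2,\qquad g_a(s):=\mu_a-c_a-(1-s)d_a(s)-\rho(s),$$
where $\rho$ is the parties' joint cost of exposure, and let
$$g^*:=\max_{a\in\mathcal A,\ s\in[s^{FB},1]}g_a(s).\tag{3}$$

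**Theorem 2.** *Suppose $\liminf_n n\varepsilon_n\ge\lambda_A^2\tau^2/2$, and let $(a^*,s^*)$ solve (3).*

*(i) The supremum of $G_n$ over acceptable contracts converges to $g^*-U_0$. This limit is attained by*
$$w_n^*=\alpha_n+s^{FB}\,Y_n+(s^*-s^{FB})\,\Psi_n,$$
*where $\alpha_n$ makes participation bind.*

*(ii) Suppose all solutions of (3) have the same slope. If the contracts $w_n$ are acceptable and $G_n(w_n)\to g^*-U_0$, then $w_n-w_n^*\to0$ in probability, uniformly over strategies that use known actions.*

The contracts in part (ii) are arbitrary functions of the history. Bonuses, thresholds and reviews therefore either have a vanishing effect on pay or cost the principal an amount that does not vanish.

To see the mechanism, start from a known action $a$ and consider the score $m_a-d\psi/\tau^2$. It lowers expected output by $d$ and leaves the mean of every statistic orthogonal to $\psi$ unchanged. Only the contract's loading on $\psi$ can deter it. The remaining exposure provides no protection against this deviation and should be shared as in the first best.

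### 4.3 Which signals enter the contract

Since $\psi$ is a multiple of $y$ exactly when $y\in T$, the contract $w_n^*$ is linear in total output if and only if $y\in T$ or $s^*=s^{FB}$. Three cases show how the principal's knowledge determines the performance measure.

* If $T=\mathcal H$, then $w^*_n=\alpha_n+s^*Y_n$.
* If she knows only that the agent cannot move the mean of an index $x\in\mathcal H$, then $T=x^\perp$ and $\psi$ is the residual from regressing $y$ on $x$. This is relative performance evaluation (Holmström, 1982).
* If the known scores are $0$ and $m$, and $T$ is their span, then $\psi$ is proportional to $m$. The incentive term is the local form of the likelihood-ratio correction in Holmström (1979) and Mudekereza (2026, Corollary 4).

Likelihood-ratio contracts and linear contracts are thus the parametric and nonparametric cases of one formula.

### 4.4 Two benchmarks for the slope

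**Corollary 4.** *Let $T=\mathcal H$.*

*(i) If $\underline c=0$, then $s^*=\min\{1,\hat s\}$, where $\hat s\ge s^{FB}$ solves $s^2(s-s^{FB})=c_{a^*}/(\Lambda\sigma^2)$.*

*(ii) Let $\underline c(\mu)=k(\mu^+)^2/2$ with $k>0$, and let*
$$s^{HM}:=\frac{1+k\lambda_P\sigma^2}{1+k\Lambda\sigma^2}.$$
*If some known action has $\mu_a=s^{HM}/k$ and $c_a=\underline c(\mu_a)$, then the unique optimal slope is $s^{HM}$.*

As $\lambda_P\downarrow0$, the second slope becomes the textbook $1/(1+k\lambda_A\sigma^2)$. In that case no unforeseen action is more efficient than the cost frontier. The principal doubts only her knowledge of the ways in which the agent can move along it.

## 5. The Threshold and Unknown Risk Preferences

### 5.1 How much misspecification is needed

The radius in Theorem 2 does not depend on the known actions or on the cost floor. No smaller radius has this property.

**Proposition 1.** *Let $\dim T\ge2$ and $\underline c=0$, and suppose $\liminf_nn\varepsilon_n<\lambda_A^2\tau^2/2$. Then there are a set of two known actions and $\eta>0$ such that, for infinitely many $n$, some acceptable contract guarantees at least $\eta$ more than every acceptable contract of the form $\alpha+s^{FB}Y_n+\beta\Psi_n$.*

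Hence, with $T=\mathcal H$, $\underline c=0$ and at least three outcomes, linear contracts are asymptotically optimal for every known action set if and only if $\liminf_nn\varepsilon_n\ge\lambda_A^2\sigma^2/2$. At this radius, divergence summed over the horizon stays bounded. The doubts needed are of the same statistical order as the effect of effort itself.

### 5.2 Beyond exponential utility

Let $D$ be relative entropy. Suppose the agent maximizes the expectation of $u(w-\text{total cost})$ under the reference models, still planning on known actions in future periods. The principal knows only that $u$ belongs to
$$\mathcal U:=\{u\in C^2(\mathbb R):u'>0,\ |u''|\le\lambda_Au'\}.$$
A contract must give every such agent at least $u(U_0)$. For each $u$, the principal's value is computed as in (2), with past costs included in the history. Her guarantee is the infimum over $u\in\mathcal U$.

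**Proposition 2.** *If (3) has a unique solution, then Theorem 2 holds for this problem, with the same value and the same contracts $w_n^*$.*

The class $\mathcal U$ allows wealth effects. The standard linear model can therefore be derived without assuming exponential utility, normal noise, or that only total output is observed.

### 5.3 Discussion of key assumptions

The two theorems rest on different forms of ignorance. Theorem 1 and Corollary 3 are exact and allow a constant technology, but the ambiguity of unforeseen actions must be unknown. Theorem 2 fixes preferences, but it is asymptotic and lets the technology change in ways that the agent does not foresee.

These timing assumptions are irrelevant for contracts of the form $\alpha+h\sum_tz(\omega_t)$, whose worst case is approached by constant technologies. They matter for ruling out other contracts. If the technology in Section 4 were known to be constant, the principal might gain by varying the slope over time, and we make no claim about that problem.

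## 6. Conclusion

Hidden actions lead to nonlinear contracts when the principal trusts her description of the agent's deviations. If she doubts that description by as much as the agent would doubt the model as owner of the firm, linear contracts are optimal again. With frequent actions this doubt can vanish in each period, and partial knowledge enters the contract through the efficient estimator of expected output.

## Appendix A: Proofs

### A.1 Proofs for Section 3

Each $\mathcal V^b_\lambda$ is monotone and translation invariant, and $\mathcal V^b_\lambda(sx)=s\mathcal V^b_{s\lambda}(x)$ for $s>0$. Let $\kappa:=\lambda_A/\lambda_P$, so that $1/s^{FB}=1+\kappa$ and $1/\lambda_{AP}=(1+\kappa)/\lambda_A$. Comparing objectives model by model gives
$$\mathcal V^b_{\lambda_P}(rx)\ge r\,\mathcal V^b_{\lambda_A}(x)\quad\text{for }r\in[0,\kappa],\tag{4}$$
$$\mathcal V^b_{\lambda_A}(x)+\mathcal V^b_{\lambda_P}(x')\le\mathcal V^b_{\lambda_{AP}}(x+x').\tag{5}$$

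**Proof of Theorem 1.** *Step 1: the linear guarantee.* Write $s=s^*$ and $r:=(1-s)/s\in[0,\kappa]$. Under $w^*$, action $a^*$ gives the agent $\alpha+sS=U_0$, so $w^*$ is acceptable. Any best response $b$ satisfies $\mathcal V^b_{\lambda_A}(sy)\ge sS+c_b\ge sS$. By (4), the principal receives
$$\mathcal V^b_{\lambda_P}(rsy)-\alpha\ge rsS-\alpha=S-U_0.$$

*Step 2: a saddle point.* Fix $a\in\mathcal A$ and a reference model $q$ of $a$. Define
$$F_a:=\Gamma^a/\lambda_A-c_a,\qquad L(p,\nu):=\mathbb E_p[y]+\nu F_a(p),\qquad\nu\in[1,1+\kappa].$$
Then $\min_pL(p,1/s)=\mathcal V^a_{s\lambda_A}(y)-c_a/s$.

The set $\{p:F_a(p)\le\max y-\min y\}$ is compact and convex and contains $q$. Outside it, $L(p,\nu)>\max y\ge L(q,\nu)$. On it, $L$ is finite, convex and lower semicontinuous in $p$, and affine in $\nu$. By Sion's (1958) minimax theorem, such a function on a product of compact convex sets has a saddle point $(p_a,\nu_a)$.

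Its value $S_a$ is the maximum over $s$ in (1) for action $a$. Put $s_a:=1/\nu_a$ and $\bar F:=F_a(p_a)$. Then
$$p_a\in\Pi^a_{\lambda_A}(s_ay),\qquad S_a=\max_\nu L(p_a,\nu)=\mathbb E_{p_a}[y]+\bar F+\kappa\bar F^+.\tag{6}$$

We claim that $\Gamma^a(p_a)\le\bar\varepsilon$. This is immediate if $\nu_a=1$. Otherwise take $p'\in\Pi^a_{\lambda_A}(y)$. Adding $L(p_a,\nu_a)\le L(p',\nu_a)$ and $L(p',1)\le L(p_a,1)$ gives $F_a(p_a)\le F_a(p')$, which proves the claim.

*Step 3: twins.* Let $p(\theta):=(1-\theta)q+\theta p_a$ for $\theta\in[0,1]$. By convexity,
$$\Gamma^a(p(\theta))\le\bar\varepsilon,\qquad F_a(p(\theta))\le\theta\bar F-(1-\theta)c_a.$$
For $\delta\in[0,1]$, define the twin $b=b(a,\delta)$ as follows.

* If $\bar F\le0$, let $c_b=-(1-\delta)\bar F$. Let $\Gamma^b$ be zero at $p(1-\delta)$ and infinite elsewhere.
* If $\bar F>0$, so that $p_a\ne q$, let $c_b=0$. Let $\Gamma^b(p(\theta))=\lambda_A[\theta\bar F-(1-\theta)c_a+\delta c_a]^+$, and let $\Gamma^b$ be infinite off this segment. This index vanishes at $q$.

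In both cases $b$ is a plausible action, and $\Gamma^b/\lambda_A-c_b\ge F_a+\delta c_a$ everywhere. Hence
$$\mathcal V^b_{\lambda_A}(w)-c_b\ge\mathcal V^a_{\lambda_A}(w)-c_a+\delta c_a\quad\text{for every }w.\tag{7}$$
The quantity $\mathcal V^b_{\lambda_{AP}}(y)-c_b$ equals $\mathbb E_{p(1-\delta)}[y]+(1-\delta)\bar F$ in the first case. In the second, it is at most $\mathbb E_{p_a}[y]+(1+\kappa)(\bar F+\delta c_a)$. By (6), both expressions tend to $S_a\le S$ as $\delta\downarrow0$.

*Step 4: the upper bound.* Add to $\mathcal A$ one twin of each action, with $\delta>0$ small. By (7), a known action with $c_a>0$ is never a best response. A known action with $c_a=0$ satisfies $\mathcal V^a_{\lambda_{AP}}(y)\le S$, by taking $s=s^{FB}$ in (1). Thus every action $b$ that is ever a best response satisfies
$$\mathcal V^b_{\lambda_{AP}}(y)-c_b\le S+\eta.\tag{8}$$
Together with (5), this proves (ii). An acceptable contract gives the agent at least $U_0$, so its guarantee is at most $S+\eta-U_0$ for every $\eta>0$. Step 1 completes the proof of (i). ∎

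**Proof of Corollary 1.** Let $w$ be optimal, and let $a$ be the agent's best known action. By (7), the twin $b(a,0)$ is a best response in $\mathcal A\cup\{b(a,0)\}$. Evaluating the principal's criterion at $p_a$ and using (6) gives
$$S-U_0\le\mathbb E_{p_a}[y-w]+\kappa\bar F^+=S_a-\big(\mathbb E_{p_a}[w]+\bar F\big)\le S_a-\big(\mathcal V^a_{\lambda_A}(w)-c_a\big)\le S-U_0.$$
All these inequalities are equalities. Hence $(a,s_a)$ solves (1), participation binds at $a$, and $p_a\in\Pi^a_{\lambda_A}(w)$.

We also have $p_a\in\Pi^a_{\lambda_A}(s_ay)$. The interior first-order conditions show that $w$ and $s_ay$ each differ from $-\nabla\Gamma^a(p_a)/\lambda_A$ by a constant. So $w=\alpha+s_ay$, and binding participation gives $\alpha=U_0-s_aS$. ∎

**Proof of Corollary 2.** The unique minimizer of $L(\cdot,\nu)$ is $p_{1/\nu}$. By the envelope theorem, $\nu\mapsto\min_pL(p,\nu)$ has derivative $I(1/\nu)/\lambda_A-c_{a^*}$. Since $I'(s)=s\lambda_A^2\operatorname{Var}_{p_s}(y)>0$, this function is strictly concave, and the three cases follow. In the interior case, $F_{a^*}(p_{s^*})=0$ and $S=\mathbb E_{p_{s^*}}[y]$. Any $p$ with $F_{a^*}(p)\le0$ has $\mathbb E_p[y]\ge L(p,1/s^*)\ge S$. ∎

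**Proof of Corollary 3.** Let $\alpha=U_0-ns^*S$ and $r=(1-s^*)/s^*$. Under the linear contract, $P_n+\alpha=r(W_n-\alpha)$. Monotonicity, (4) and nonnegative costs give $P_t+\alpha\ge r(W_t-\alpha)$ by backward induction. The agent can always play $a^*$, so $W_0-\alpha\ge ns^*S$. The contract is therefore acceptable, and $P_0\ge nS-U_0$.

Conversely, use the technology of Step 4 in every period. For any contract, (5), (8) and backward induction give
$$W_t+P_t\le\sum_{j\le t}y(\omega_j)+(n-t)(S+\eta).$$
Set $t=0$ and let $\eta\downarrow0$. ∎

### A.2 Preliminaries for Sections 4 and 5

Let $\vartheta(r):=\min\{r,r^2\}$. The letter $C$ denotes constants that do not depend on $n$, the history or the contract.

**Lemma 1.** *(a) For all $\lambda,K>0$, uniformly over plausible $b=(m,c)$ and $z\in\mathcal H$ with $\|z\|\le K$,*
$$n\mathcal V^b_\lambda(hz)=\langle z,m\rangle-\tfrac\lambda2\|z\|^2+o(1).$$
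*(b) There are $k_1,k_2>0$ such that, for large $n$, all $a\in\mathcal A$ and all $x\in\mathcal H$,*
$$k_1\vartheta(\|x\|)\le\mathbb E_{q^a}[x]-\mathcal V^a_{\lambda_A}(x)\le k_2\vartheta(\|x\|).$$

*Proof.* Consider distributions $q\ge\bar q/2$ and $p=q+v\bar q$, with $v\in\mathcal H$. Both $v$ and $p/q$ are bounded. The ratio $\phi(1+r)/r^2$ extends to a continuous function on $[-1,\infty)$ that equals $1/2$ at zero and, by convexity, is positive. So there are $k',k''>0$ with
$$k'\|v\|^2\le D(p\|q)\le k''\|v\|^2,\qquad \frac{D(p\|q)}{\|v\|^2}\to\frac12\ \text{ as }(q,v)\to(\bar q,0).\tag{9}$$
Since $\varepsilon_n\to0$, plausible reference models converge uniformly to $\bar q$. For $q=q^b$ and $x\in\mathcal H$,
$$\mathbb E_q[x]-\mathcal V^b_\lambda(x)=\max_v\{-\langle x,v\rangle-D(q+v\bar q\|q)/\lambda\}.$$

For (a), take $x=hz$. Every maximizer has $\|v\|\le\lambda hK/k'$, and $v=-\lambda hz$ is feasible. For $v=O(h)$, (9) gives $D=\|v\|^2/2+o(h^2)$ uniformly. The maximum is therefore $\lambda h^2\|z\|^2/2+o(h^2)$. Finally, $\mathbb E_q[hz]=h^2\langle z,m\rangle$.

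For (b), the maximum is at most $\lambda_A\|x\|^2/(4k')$ and at most $C\|x\|$. For small fixed $\delta>0$, the choice $v=-\delta x/\max\{1,\|x\|\}$ is feasible and yields at least $(\delta-k''\delta^2/\lambda_A)\vartheta(\|x\|)$. ∎

We record three further facts.

First, let $z_s:=s^{FB}y+(s-s^{FB})\psi$. Then $\langle z_s,m\rangle=s\langle y,m\rangle$ for all $m\in T$. Every $z\in\mathcal H$ can be written as $z=z_s+\zeta$, where $s=\langle z,\psi\rangle/\tau^2$ and $\zeta\perp\psi$. Completing the square gives
$$\tfrac{\lambda_A}2\|z\|^2+\tfrac{\lambda_P}2\|y-z\|^2=\tfrac{\lambda_{AP}}2\sigma^2+\tfrac\Lambda2\|z-s^{FB}y\|^2=\rho(s)+\tfrac\Lambda2\|\zeta\|^2.\tag{10}$$

Second, for $s>0$ let $\chi_{a,s}(d):=c_a-\underline c(\mu_a-d)-sd$. This function is concave, nonnegative at zero, and at most $c_a-sd$. It vanishes on no interval, because $\underline c$ has no affine piece of slope $s$. Hence $d_a(s)\le c_a/s$, and $\chi_{a,s}$ is positive on $(0,d_a(s))$, zero at $d_a(s)$, and negative and decreasing beyond it. These strict signs imply that $d_a$ is continuous. In particular, (3) has a solution.

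Third, by translation invariance, the contract $\alpha+h\sum_tz(\omega_t)$ with binding participation has $\alpha=U_0-n\Phi(hz)$. Its guarantee is $J_n(z)-U_0$, where
$$J_n(z):=n\Phi(hz)+n\inf_{b\in B(hz)}\mathcal V^b_{\lambda_P}(h(y-z)).\tag{11}$$

### A.3 Proofs for Section 4

For $s\in\mathbb R$, define
$$\hat d_a(s):=\min\big\{d_a(\max\{s,s^{FB}\}),\ \lambda_A\tau^2\big\},\qquad \hat g_a(s):=\mu_a-c_a-(1-s)^+\hat d_a(s)-\rho(s).$$
For $z=z_s+\zeta$ as above, let
$$f(z):=g^*-\max_a\hat g_a(s)+\tfrac\Lambda2\|\zeta\|^2.$$

**Lemma 2.** *The function $f$ is continuous and nonnegative. If $f(z)=0$, then $z=z_s$ for a slope $s$ that is optimal in (3).*

*Proof.* Continuity follows from that of $d_a$. Since $\rho$ is a strictly convex quadratic minimized at $s^{FB}$, we have $\hat g_a(s)<\hat g_a(s^{FB})$ for $s<s^{FB}$ and $\hat g_a(s)<\hat g_a(1)$ for $s>1$.

For $s\in[s^{FB},1]$, either $\hat g_a(s)=g_a(s)$ or $\hat d_a(s)=\lambda_A\tau^2$. In the second case, because $\rho'(1)=\lambda_A\tau^2$,
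$$\hat g_a(s)=g_a(1)-\tfrac12\Lambda\tau^2(1-s)^2.$$
Thus $\hat g_a(s)\le g^*$ for all $s$, with equality only if $(a,s)$ solves (3). ∎

The next lemma bounds the principal's payoff in one period using a model that stays close to $\bar q$, whatever the contract.

**Lemma 3.** *Suppose $\liminf_nn\varepsilon_n\ge\lambda_A^2\tau^2/2$. There are constants $M$ and $K\ge\max\{1,\sigma\}$ and a sequence $0\le e_n\to0$ with the following property. For large $n$ and every $z\in\mathcal H$, setting $x:=hz-\Phi(hz)$, there are $b\in B(x)$ and a distribution $\pi=(1+hv)\bar q$ with $\|v\|\le M$ such that*
$$\mathbb E_\pi[hy-x]+\frac{D(\pi\|q^b)}{\lambda_P}\le h^2(g^*+e_n)-\ell_n(z),\tag{12}$$
*where $\ell_n(z):=h^2f(z)$ if $\|z\|\le K$, and $\ell_n(z):=\frac{k_1}2\vartheta(h\|z\|)$ otherwise.*

*Proof.* Choose $K\ge\max\{1,\sigma\}$ with $k_1K/2\ge\max_a\mu_a-g^*$. Let $M:=\max_a\|m_a\|+\lambda_A\tau+\lambda_P(\sigma+K)$.

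*Large $z$.* Suppose $\|z\|>K$. Let $a$ attain $\Phi(hz)$, and take $b=a$ and $\pi=q^a$. By Lemma 1(b) and $c_a\ge0$, the left side of (12) is at most
$$h^2\mu_a-k_1\vartheta(h\|z\|).\tag{13}$$
Since $\vartheta(h\|z\|)\ge h^2\|z\|>h^2K$, inequality (12) follows.

*Bounded $z$.* Suppose no sequence $e_n\to0$ works on $\{\|z\|\le K\}$. Then there are $\eta>0$ and, along a subsequence, points $z^n$ in this ball at which $n$ times the left side of (12) exceeds $g^*-f(z^n)+\eta$ for every admissible $(b,\pi)$. Passing to a further subsequence, assume that $z^n\to z=z_s+\zeta$ and that one action $a$ attains $\Phi(hz^n)$ throughout.

If $s\ge1$ or $\hat d_a(s)=0$, let $d=0$ and $b=a$. Otherwise choose $d\in(0,\hat d_a(s))$ with $(1-s)(\hat d_a(s)-d)\le\eta/2$, and let
$$b=(m,c):=\big(m_a-d\psi/\tau^2,\ \underline c(\mu_a-d)\big).$$
Then $m\in T$ and $\langle y,m\rangle=\mu_a-d$. By (9),
$$nD(q^b\|q^a)\to\frac{d^2}{2\tau^2}<\frac{\lambda_A^2\tau^2}2,$$
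so $b$ is plausible for large $n$. By Lemma 1(a), $n$ times the agent's gain from $b$ over $a$ converges to $c_a-\underline c(\mu_a-d)-sd$. This is at least $\chi_{a,\max\{s,s^{FB}\}}(d)>0$. Hence $b\in B(hz^n)$ for large $n$. The set $B(\cdot)$ is unaffected by adding constants.

In either case, let $m$ be the score of $b$ and take $v=m-\lambda_P(y-z^n)$, so that $\|v\|\le M$. By (9) and Lemma 1(a), $n$ times the left side of (12) converges to
$$\langle y-z,m\rangle-\tfrac{\lambda_P}2\|y-z\|^2+\langle z,m_a\rangle-c_a-\tfrac{\lambda_A}2\|z\|^2.$$
By (10), this equals $\mu_a-c_a-(1-s)d-\rho(s)-\frac\Lambda2\|\zeta\|^2$, which is at most $g^*-f(z)+\eta/2$. Since $f(z^n)\to f(z)$, we have a contradiction. ∎

**Proof of Theorem 2.** Write $z^*:=z_{s^*}$. Since $z^*=s^*\psi+s^{FB}(y-\psi)$, we have $\|z^*\|\le\sigma\le K$.

*Step 1: the guarantee of $w_n^*$.* Let $b=(m,c)\in B(hz^*)$ and $\mu:=\langle y,m\rangle$. Comparing $b$ with $a^*$ through Lemma 1(a) gives, uniformly in $b$,
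$$s^*\mu-c\ge s^*\mu_{a^*}-c_{a^*}-o(1).\tag{14}$$
Since $c\ge\underline c(\mu)$, we get $\chi_{a^*,s^*}(\mu_{a^*}-\mu)\ge-o(1)$. Hence $\mu\ge\mu_{a^*}-d_{a^*}(s^*)-o(1)$. By Lemma 1(a),
$$n\mathcal V^b_{\lambda_P}(h(y-z^*))\ge(1-s^*)\big(\mu_{a^*}-d_{a^*}(s^*)\big)-\tfrac{\lambda_P}2\|y-z^*\|^2-o(1).\tag{15}$$
Also $n\Phi(hz^*)\ge s^*\mu_{a^*}-c_{a^*}-\frac{\lambda_A}2\|z^*\|^2-o(1)$. Adding these bounds and using (10) and (11) gives $G_n(w_n^*)\ge g^*-U_0-o(1)$.

*Step 2: a bound for every contract.* Let $w$ be acceptable. Given the history before period $t$, view $x_t:=W_t-W_{t-1}$ as a function of $\omega_t$. Since $\Phi(x_t)=0$, we can write $x_t=hz_t-\Phi(hz_t)$, where $z_t\in\mathcal H$ depends on that history. (In this proof, the subscript $t$ always denotes a period.) Moreover, $B(W_t)=B(x_t)$.

At each history choose $(b_t,\pi_t)$ from Lemma 3. Let $\mathbb P_n$ be the law on $\Omega^n$ with conditional distributions $\pi_t$, and let $\mathbb E$ denote its expectation. By (2),
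$$P_{t-1}\le\mathbb E_{\pi_t}[P_t]+D(\pi_t\|q^{b_t})/\lambda_P.$$
Iterate this inequality, substitute $P_n=-W_0+\sum_t(hy-x_t)(\omega_t)$, and apply (12). The result is
$$G_n(w)\le g^*+e_n-W_0-\mathbb E\sum_t\ell_n(z_t).\tag{16}$$
Since $W_0\ge U_0$ and $\ell_n\ge0$, this and Step 1 prove (i).

For a sequence as in (ii), (16) also gives
$$W_0\to U_0,\qquad \mathbb E\sum_t\ell_n(z_t)\to0.\tag{17}$$

*Step 3: convergence under $\mathbb P_n$.* We have $w_n-w_n^*=W_0-U_0+\sum_t\xi_t$, where
$$\xi_t:=h(z_t-z^*)(\omega_t)-\Phi(hz_t)+\Phi(hz^*).$$
We claim that for each $\delta>0$ there is $C_\delta$ such that, for large $n$, all $z\in\mathcal H$ and all $\|v\|\le M$,
$$\vartheta(h\|z-z^*\|)+\big|h^2\langle z-z^*,v\rangle-\Phi(hz)+\Phi(hz^*)\big|\le\delta h^2+C_\delta\ell_n(z).\tag{18}$$

If $\|z\|\le K$, Lemma 1(a) bounds the left side by $h^2(C\|z-z^*\|+o(1))$. By Lemma 2, $f$ vanishes only at $z^*$. Compactness then gives $C\|z-z^*\|\le\delta/2+C_\delta f(z)$, and (18) follows.

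If $\|z\|>K$, then $\|z-z^*\|\le2\|z\|$ and $h^2\le h^2\|z\|\le\vartheta(h\|z\|)$. Lemma 1(b) then bounds both $|\Phi(hz)|$ and $|\Phi(hz^*)|$ by $C\vartheta(h\|z\|)$. So the left side is at most $C\vartheta(h\|z\|)$, which proves the claim.

The second term on the left of (18), evaluated at $z_t$ and the score of $\pi_t$, is $|\mathbb E_{\pi_t}[\xi_t]|$. Sum (18) over $t$, use (17), and let $\delta\downarrow0$. This yields
$$N_n:=\mathbb E\sum_t\vartheta(h\|z_t-z^*\|)\to0,\qquad\mathbb E\sum_t\big|\mathbb E_{\pi_t}[\xi_t]\big|\to0.$$

The martingale differences $\xi_t-\mathbb E_{\pi_t}[\xi_t]$ are bounded by $Ch\|z_t-z^*\|$. Split them according to whether $h\|z_t-z^*\|\le1$, an event determined before period $t$. By orthogonality, the first group has a sum with second moment at most $CN_n$. The second group has a sum with first absolute moment at most $CN_n$. Therefore $\mathbb E|w_n-w_n^*|\to0$.

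*Step 4: change of measure.* Let $\mathbb Q_n$ be the law generated by a strategy that uses known actions. At each history its conditional distribution is $q=(1+hm)\bar q$ with $\|m\|\le M$. For large $n$ we have $\pi_t\ge\bar q/2$, so
$$\sum_\omega\frac{q(\omega)^2}{\pi_t(\omega)}=1+\sum_\omega\frac{(q(\omega)-\pi_t(\omega))^2}{\pi_t(\omega)}\le1+\frac{8M^2}n.$$
Hence $\mathbb E[(d\mathbb Q_n/d\mathbb P_n)^2]\le e^{8M^2}$. By the Cauchy–Schwarz inequality, $\mathbb Q_n(E)\le e^{4M^2}\mathbb P_n(E)^{1/2}$ for every event $E$. With Step 3, this proves (ii). ∎

**Proof of Corollary 4.** In case (i), $d_a(s)=c_a/s$. Thus $g_a(s)=\mu_a-c_a/s-\rho(s)$ is strictly concave, with derivative $c_a/s^2-\Lambda\sigma^2(s-s^{FB})$. This gives the stated slope.

For any cost floor, put $\mu^-:=\mu_a-d_a(s)$. The definition of $d_a$ and the equality $\chi_{a,s}(d_a(s))=0$ give
$$\begin{aligned}\mu^-&=\min\{\mu:s\mu-\underline c(\mu)\ge s\mu_a-c_a\},\\ g_a(s)+\rho(s)&=s\mu_a-c_a+(1-s)\mu^-=\mu^--\underline c(\mu^-).\end{aligned}\tag{19}$$
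In case (ii), $s\mu-\underline c(\mu)$ is uniquely maximized at $s/k$, so $\mu^-\le s/k\le1/k$. Since $\mu-\underline c(\mu)$ increases up to $1/k$,
$$g_a(s)\le\frac sk-\frac{s^2}{2k}-\rho(s).$$
The right side is uniquely maximized at $s^{HM}\in(s^{FB},1)$. The stated action has $d_a(s^{HM})=0$ and attains the bound. ∎

### A.4 Proofs for Section 5

**Proof of Proposition 1.** By (9), there are $R\in(0,\lambda_A\tau)$ and a subsequence along which, for any fixed $\mathcal A$ and large $n$, every plausible score is within $R$ of a known score.

Since $\rho'(1)=\lambda_A\tau^2>R\tau$, we can choose $s_0,s_1\in(s^{FB},1)$ and $\gamma,\delta>0$ with
$$\rho(s_0)+(1-s_0)R\tau<\rho(1)-3\gamma,\qquad\rho(s_1)>\rho(1)-\gamma,\qquad\tfrac\Lambda2\delta^2+R\delta<\gamma.$$
Let $\mu:=\rho(1)/(1-s_1)$ and $c:=s_1\mu$, so that $\mu-c=\rho(1)$. Take a unit vector $e\in T$ orthogonal to $\psi$, and hence to $y$. Put $z:=z_{s_0}+\delta e$, and choose $N$ with $s_0\mu+\delta N-c>R\|z\|$. The known actions are $(0,0)$ and $(m_1,c)$, where $m_1:=\mu\psi/\tau^2+Ne$.

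Consider first the contract built from $z$. By Lemma 1(a) and the choice of $N$, for large $n$ no action with $\|m\|\le R$ belongs to $B(hz)$. Along the subsequence, every action in $B(hz)$ therefore has $\|m-m_1\|\le R$. The projection of $y-z$ on $T$ is $(1-s_0)\psi-\delta e$. Thus (10) and (11) give
$$J_n(z)\ge\mu-c-\rho(s_0)-\tfrac\Lambda2\delta^2-R\big((1-s_0)\tau+\delta\big)-o(1)\ge2\gamma-o(1).$$

The contracts in the statement are built from $z_s$, $s\in\mathbb R$, and among them binding participation is best. Bound $J_n(z_s)$ from above using the agent's best known action. As in (13), $J_n(z_s)\le\mu-k_1\|z_s\|$ when $\|z_s\|\ge1$. So $J_n(z_s)\le0$ outside a bounded set of slopes.

On that bounded set, Lemma 1(a) applies uniformly. If the best known action is $(0,0)$, then $J_n(z_s)\le-\rho(s)+o(1)$. If it is $(m_1,c)$, then $s\ge s_1-o(1)$ and $J_n(z_s)\le\rho(1)-\rho(s_1)+o(1)$. Hence $\sup_sJ_n(z_s)\le\gamma+o(1)$. Take $\eta=\gamma/2$. ∎

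**Proof of Proposition 2.** The utility $-e^{-\lambda_Ax}$ belongs to $\mathcal U$ and reproduces the model of Section 4. A contract that is acceptable here is therefore acceptable there, and its guarantee is at most $G_n$. Both parts follow from Theorem 2 once we show that $w_n^*$ is acceptable and guarantees $g^*-U_0-o(1)$.

Always playing an action that attains $\Phi(hz^*)$ gives the CARA agent the certainty equivalent $U_0$. Every $u\in\mathcal U$ is an increasing convex transformation of $-e^{-\lambda_Ax}$ (Pratt, 1964). By Jensen's inequality its certainty equivalent is at least $U_0$, so $w_n^*$ is acceptable.

By (19), $g_a(s^*)$ is an increasing function of $s^*\mu_a-c_a$. Since (3) has a unique solution, $a^*$ is the unique known action maximizing $s^*\mu_a-c_a$.

Fix $\tilde u\in\mathcal U$ and a wealth level $x$. Let $j(r):=[\tilde u(x+r)-\tilde u(x)]/\tilde u'(x)$, so that $|\log j'(r)|\le\lambda_A|r|$. Let
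$$\bar c_n:=1+c_{a^*}+|\mu_{a^*}|+\sup|\langle y,m\rangle|,$$
where the supremum is over plausible scores. Since plausible models converge uniformly to $\bar q$, we have $h\bar c_n\to0$. For plausible $b=(m,c)$ with $c\le\bar c_n$, it follows that
$$j(hz^*-h^2c)=j(hz^*)-h^2c+o(h^2),\qquad j(hz^*)-hz^*=O(h^2).$$
Using $q^b\to\bar q$ once more,
$$n\,\mathbb E_{q^b}[j(hz^*-h^2c)]=s^*\langle y,m\rangle-c+n\,\mathbb E_{\bar q}[j(hz^*)]+o(1),$$
uniformly in $\tilde u$, $x$ and $b$. The third term on the right does not depend on the action. An action with $c>\bar c_n$ is worse than one with the same score and cost $\bar c_n$, which for large $n$ is worse than $a^*$.

Consequently, for large $n$, whenever next period's continuation utility belongs to $\mathcal U$ as a function of accumulated net pay, two things hold. The unique best known action is $a^*$, and every plausible action weakly preferred to $a^*$ satisfies (14).

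The class $\mathcal U$ is closed under translations and finite mixtures. By backward induction, all continuation utilities under $w_n^*$ therefore belong to $\mathcal U$. So (14), and hence (15), holds uniformly over $u$ and over histories. Backward induction in the principal's recursion, with $\alpha_n=U_0-n\Phi(hz^*)$, gives a guarantee of at least $g^*-U_0-o(1)$. ∎
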